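\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frob}{Frob}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\rhobar}{\overline{\rho}}
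\newcommand{\Fbar}{\overline{\F}_2}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{hyp}{Hypothesis (H)}

\begin{document}

\title[Non-solvable number fields ramified only at $2$]
{Class field theory, Hecke traces and\\ non-solvable number fields ramified only at $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demb\'el\'e found, by computer, a non-solvable Galois extension of $\Q$ whose
only ramified prime is $2$. Assuming the generalized Riemann hypothesis for
Hecke characters, we show that such extensions can have arbitrarily large
non-abelian composition factors. More precisely, for all large $n$ the field
$\Q(\zeta_{2^{n+2}})^+$ has an $\SL_2(\F_{2^f})$-extension with $f \ge n$ that
is unramified away from $2$. Under the same hypothesis, Gross' conjecture for
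the prime $2$ therefore holds over every number field. We reduce the problem
unconditionally to the existence of a single prime ideal, and use the
hypothesis only to find that prime.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. We call an extension of number fields \emph{unramified
away from $p$} if no finite prime ramifies in it apart from those above $p$;
the infinite places may ramify. Gross \cite{Gross} conjectured that for every
$p$ there is a non-solvable Galois extension of $\Q$ unramified away from $p$.
For $p \ge 11$ examples come from classical cusp forms of level one
\cite{Serre}. The cases $p=3$, $5$ are due to Demb\'el\'e, Greenberg and Voight
\cite{DGV}, and the case $p=7$ to Dieulefait \cite{Dieulefait}.

For $p=2$, Tate \cite{Tate} showed that two-dimensional mod $2$ representations
over $\Q$ give nothing, and Harbater \cite{Harbater} excluded many small
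groups. Demb\'el\'e \cite{Dembele} settled this case by computing the Hilbert
modular forms of level one over $\Q(\zeta_{32})^+$. The non-abelian composition
factors in his example are two copies of $\SL_2(\F_{2^8})$.

One example generates infinitely many others, by composing it with cyclotomic
fields, but these have no new non-abelian composition factors. Asking for
essentially new examples amounts to asking for Gross' conjecture over an
arbitrary base.

\begin{conj}
Every number field has a non-solvable finite Galois extension that is
unramified away from $2$.
\end{conj}

Equivalently, the Galois group of the maximal extension of $\Q$ unramified away
from $2$ has no open prosolvable subgroup. No finite list of examples can
establish this. To our knowledge it has not been proved before, even
conditionally. We prove a stronger statement subject to a consequence of the
generalized Riemann hypothesis (GRH). We have not been able to remove that
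assumption.

\subsection*{Non-solvable extensions in the cyclotomic $\Z_2$-tower}
For $n \ge 2$ let
\[
F_n=\Q(\zeta_{2^{n+2}})^+ .
\]
This is a totally real field of degree $2^n$. It has a unique prime $\fp$ above
$2$, with residue field $\F_2$.

\begin{hyp}
There is a constant $\theta<3/4$ such that $L(s,\chi) \neq 0$ for
$\Re(s)>\theta$, for every $n$ and every unitary Hecke character $\chi$ of
$F_n$ whose finite conductor divides $64$.
\end{hyp}

The characters in (H) may have infinite order. GRH for Hecke characters gives
(H) with $\theta=1/2$. Zero-free half-planes have recently been announced in
\cite{OpenAI} and \cite{Liu}, but they concern characters of finite order and
abscissae close to $7/8$, and so do not imply (H).

\begin{thm}\label{thm:main}
Assume \textup{(H)}. For every sufficiently large $n$ there is a Galois
extension $L/F_n$, unramified away from $2$, such that
\begin{enumerate}
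\item[(i)] $\Gal(L/F_n) \cong \SL_2(\F_{2^f})$ for some $f \ge n$;
\item[(ii)] the residue degree of $\fp$ in $L$ has an odd divisor greater than $n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:all}
Assume \textup{(H)}, and let $K$ be a number field. For infinitely many $f$
there is a finite Galois extension of $K$, unramified away from $2$, whose
Galois group has $\SL_2(\F_{2^f})$ as a composition factor. In particular, the
conjecture above follows from GRH.
\end{cor}
\begin{proof}
Let $L$ be as in Theorem~\ref{thm:main}, let $L'$ be its Galois closure over
$\Q$, and write $\Gamma=\SL_2(\F_{2^f})$. The group $\Gal(L'/F_n)$ is a
subdirect product of copies of the non-abelian simple group $\Gamma$, so it is
a power of $\Gamma$. The subgroup $\Gal(L'K/K)$ of $\Gal(L'/\Q)$ has index at
most $[K:\Q]$. Once $\#\Gamma>[K:\Q]!$, the group $\Gal(L'/F_n)$ acts trivially
on the cosets of this subgroup, and is therefore a normal subgroup of it.
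\end{proof}

By Chenevier and Clozel \cite{CC}, every finite extension of $\Q_2$ lies in a
completion of a number field unramified away from $2$ and one further
prescribed prime. Part (ii) of Theorem~\ref{thm:main} says something about the
completions when no further prime is allowed.

\begin{cor}
Assume \textup{(H)}. The residue degree of $2$ is unbounded among number fields
unramified away from $2$.
\end{cor}

\subsection*{A local criterion for non-solvability}
Our fields are cut out by mod $2$ representations attached to Hilbert modular
forms over $F_n$. The difficulty is to avoid dihedral representations. The
field $F_n$ has at least $2^{2^n+1}-1$ quadratic extensions unramified away
from $2$, and their class groups are unknown. The following unconditional
criterion deals with all of them at once.

\begin{thm}\label{thm:local}
Let $\rhobar : G_{F_n} \to \SL_2(\Fbar)$ be continuous, semisimple and
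unramified away from $2$. Suppose its restriction to a decomposition group at
$\fp$ has semisimplification $\lambda \oplus \lambda^{-1}$, where $\lambda$ is
unramified and $\alpha=\lambda(\Frob_\fp) \neq 1$. Then the image of $\rhobar$
is conjugate to $\SL_2(\F_{2^f})$ for some $f \ge 2$, and
$\alpha+\alpha^{-1} \in \F_{2^f}$.
\end{thm}

The proof, in Section~\ref{sec:local}, plays the total ramification of $2$ in
$2$-extensions against the triangular shape of a local representation. Freitas,
Kraus and Siksek \cite[Section 3]{FKS} use this technique to rule out certain
elliptic curves with potentially multiplicative reduction.

\subsection*{Isolated ideals and Hecke eigenvalues}
To apply Theorem~\ref{thm:local} we need eigenvalues other than $0$ and $1$ for
the Hecke operator at $\fp$ modulo $2$. Call a non-zero integral ideal $\fc$ of
$F_n$ \emph{isolated} if the only $\beta \in \fc^{-1}$ satisfying
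$\sigma(\beta)^2 \le 6/5$ for every real embedding $\sigma$ are $\beta=0$ and
$\beta=\pm 1$. Our next result is also unconditional.

\begin{thm}\label{thm:crit}
Let $n \ge 2$. Suppose that $F_n$ has an isolated ideal $\fc$ prime to $\fp$, a
prime ideal $\fd$, and an element $\delta$, such that
\begin{enumerate}
\item[(a)] $\delta$ generates the fractional ideal $\fd\fc^{-2}$;
\item[(b)] $0<\sigma(\delta)<1/5$ for every real embedding $\sigma$;
\item[(c)] $\ord_\fp(1+\delta) \ge \ord_\fp(64)$.
\end{enumerate}
Then $F_n$ has an extension $L$ as in Theorem~\ref{thm:main}.
\end{thm}

This is proved in Sections~\ref{sec:hecke} and~\ref{sec:crit}. The hypothesis
(H) enters only in the last step, which occupies Sections~\ref{sec:isolated}
and~\ref{sec:prime}.

\begin{thm}\label{thm:prime}
Assume \textup{(H)}. For every sufficiently large $n$ there are $\fc$, $\fd$,
$\delta$ as in Theorem~\ref{thm:crit}.
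\end{thm}

Theorem~\ref{thm:main} follows at once from Theorems~\ref{thm:crit}
and~\ref{thm:prime}.

\subsection*{Notation}
We write $F=F_n$ and $d=2^n$, and $\OO$ for the ring of integers of $F$. The
letter $\sigma$ runs over the $d$ real embeddings, and $\N$ is the norm to
$\Q$. The discriminant of $F$ is $D=2^{(n+1)d-1}$. The prime $\fp$ has the
totally positive generator $\varpi=2+\zeta_{2^{n+2}}+\zeta_{2^{n+2}}^{-1}$.

\section{$2$-extensions and narrow class numbers}

A $2$-extension is a Galois extension whose degree is a power of $2$. We need
the following version of a theorem of Iwasawa \cite{Iwasawa}, which is proved
in \cite[Section 2]{FKS}.

\begin{lem}\label{lem:Iwasawa}
Let $K$ be a number field with odd narrow class number, and let $\fq$ be a
finite prime of $K$. Let $K'/K$ be a $2$-extension in which no finite prime
other than $\fq$ ramifies. Then $\fq$ is totally ramified in $K'$, and the
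narrow class number of $K'$ is odd.
\end{lem}

\begin{cor}\label{cor:F}
The following hold.
\begin{enumerate}
\item[(i)] The narrow class number of $F$ is odd.
\item[(ii)] A totally positive element of $F$ that generates the square of a
fractional ideal is a square.
\item[(iii)] Every quadratic extension of $F$ unramified away from $2$ is
ramified at $\fp$.
\item[(iv)] A quadratic extension of $F$ whose relative discriminant is a prime
ideal has odd class number.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) is Lemma~\ref{lem:Iwasawa} for $F/\Q$. Parts (iii) and (iv) then
follow from the lemma with $K=F$.

For (ii), let $b$ be totally positive with $(b)=\fb^2$. By (i) we have
$\fb=(c)$ for some $c$, and $b/c^2$ is a totally positive unit. Also by (i),
the class group and the narrow class group coincide, so the totally positive
units have index $2^d$ in $\OO^\times$. The squares have the same index, and
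hence $b/c^2$ is a square.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

Suppose first that $\rhobar$ is reducible, say $\rhobar=\psi\oplus\psi^{-1}$.
The restriction of $\psi$ to the decomposition group is $\lambda^{\pm1}$, so
$\psi$ is unramified at all finite primes. It is thus a character of the narrow
class group. As $\fp$ has a totally positive generator, $\psi(\Frob_\fp)=1$.
This contradicts $\alpha \neq 1$.

Hence $\rhobar$ is irreducible. By Dickson's classification
\cite[Chapter 3, \S 6]{Suzuki}, a finite irreducible subgroup of $\SL_2(\Fbar)$
is either dihedral of order $2m$ with $m \ge 3$ odd, or conjugate to
$\SL_2(\F_{2^f})$ with $f \ge 2$.

Suppose that the image is dihedral. The subgroup of rotations cuts out a
quadratic extension of $F$ unramified away from $2$. By
Corollary~\ref{cor:F}(iii) this extension is ramified at $\fp$, so the image
$H$ of the decomposition group contains a reflection. A subgroup of a dihedral
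group that contains a reflection is generated by elements of order $2$. The
character $\lambda$ factors through $H$, and $\Fbar^\times$ has no element of
order $2$. Thus $\lambda=1$, again a contradiction.

The image is therefore conjugate to $\SL_2(\F_{2^f})$ with $f\ge 2$. It
contains an element of trace $\alpha+\alpha^{-1}$, so this trace lies in
$\F_{2^f}$. \qed

\section{Hecke operators on a definite quaternion algebra}\label{sec:hecke}

Since $d$ is even, there is a quaternion algebra $B/F$ ramified at all real
places and at no finite place. Fix a maximal order, and identify its completion
at each finite prime $\fq$ with $M_2(\OO_\fq)$. Let $G$ be the algebraic group
with $G(F)=B^\times/F^\times$. For $j \ge 0$ put
\[
\Delta_j=\left\{ g=\begin{pmatrix} g_{11} & g_{12}\\ g_{21} & g_{22}\end{pmatrix}
\in M_2(\OO_\fp) \; : \; g_{21} \in \fp, \quad g_{22} \in \OO_\fp^\times,
\quad \ord_\fp(\det g)=j \right\}.
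\]
Then $\Delta_0$ is the Iwahori subgroup, and
\begin{equation}\label{eqn:cosets}
\Delta_j=\bigsqcup_{b \bmod \fp^j}
\begin{pmatrix} \varpi^j & b \\ 0 & 1\end{pmatrix}\Delta_0 .
\end{equation}
If $j \ge 1$ and $g \in \Delta_j$ then $g_{11} \in \fp$, so the trace of $g$ is
a unit.

Let $K_0 \subset G(\A_f)$ be the image of
$\Delta_0 \times \prod_{\fq \neq \fp} \GL_2(\OO_\fq)$, and let
$Z=G(\A_f)/K_0$. The group $G(F)$ acts on $Z$ with finite stabilizers and
finitely many orbits. Let $S$ be the group of functions
$G(F)\backslash Z \to \Z$.

Let $\fa$ be an integral ideal prime to $\fp$. Write $\varphi_{j,\fa}$ for the
characteristic function of the image in $G(\A_f)$ of
\[
\Delta_j \times \prod_{\fq \neq \fp}
\{ g \in M_2(\OO_\fq) \; : \; \ord_\fq(\det g)=\ord_\fq(\fa)\}.
\]
It acts on $S$, sending $\phi$ to the function
$z \mapsto \sum_{g \in Z} \varphi_{j,\fa}(g)\, \phi(zg)$. By
\eqref{eqn:cosets} this operator is $U^j T_\fa$, where $U$ and $T_\fa$ are the
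usual commuting Hecke operators at $\fp$ and $\fa$.

\subsection*{Galois representations}

\begin{lem}\label{lem:galois}
Let $\alpha \neq 0$, $1$ be an eigenvalue of $U$ on $S \otimes \Fbar$. Then
there is a representation $\rhobar$ satisfying the hypotheses of
Theorem~\ref{thm:local} with this value of $\alpha$.
\end{lem}
\begin{proof}
Identify $\C$ with $\overline{\Q}_2$. Then $\alpha$ is the reduction of an
eigenvalue $\tilde\alpha$ of $U$ on $\pi^{K_0}$, where $\pi$ is an automorphic
representation of $G$ that is trivial at infinity.

If $\pi$ is one-dimensional, it comes from a character of order dividing $2$ of
the narrow class group. It is then trivial and $\tilde\alpha=2$, which is
excluded. So $\pi$ corresponds, by Jacquet--Langlands \cite{JL}, to a Hilbert
newform of parallel weight $2$, trivial character and level dividing $\fp$. If
the level is $\fp$ then $\tilde\alpha=\pm1$, which is also excluded. Hence the
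level is $1$ and $\tilde\alpha$ is a root of $X^2-a_\fp X+2$. Since
$\tilde\alpha$ is a unit, the newform is ordinary at $\fp$.

By Wiles \cite[Theorems 1 and 2]{Wiles}, such a form has a representation
$\rho : G_F \to \GL_2(\overline{\Q}_2)$, unramified away from $2$ and with
cyclotomic determinant, whose restriction to a decomposition group at $\fp$ has
an unramified one-dimensional quotient on which $\Frob_\fp$ acts by
$\tilde\alpha$. (This also follows from Taylor's construction \cite{Taylor} and
local--global compatibility at $\fp$ \cite[Theorem 1]{Skinner}.) The cyclotomic
character is trivial modulo $2$, so we may take $\rhobar$ to be the
semisimplified reduction of $\rho$.
\end{proof}

\subsection*{The trace formula}
We use Eichler's trace formula (see \cite[Chapter 41]{Voight}) in the following
elementary form.

\begin{lem}\label{lem:trace}
For $\gamma \in G(F)$, let $C_\gamma$ be its centralizer in $G(F)$ and let
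\[
Z_\gamma=\{z \in Z \; : \; \varphi_{j,\fa}(z^{-1}\gamma z)=1\}.
\]
Then
\[
\Tr(U^jT_\fa \mid S)=\sum_{\gamma} \; \sum_{z \in C_\gamma \backslash Z_\gamma}
\frac{1}{\# \operatorname{Stab}_{C_\gamma}(z)},
\]
where $\gamma$ runs over representatives of the conjugacy classes of $G(F)$.
\end{lem}
\begin{proof}
Use the basis of $S$ formed by the characteristic functions of the orbits. The
diagonal entry at the orbit of $z$ is
\[
\frac{1}{\#\operatorname{Stab}_{G(F)}(z)}
\sum_{\gamma \in G(F)}\varphi_{j,\fa}(z^{-1}\gamma z).
\]
So the trace counts the $G(F)$-orbits of pairs $(\gamma,z)$ with
$z \in Z_\gamma$, each weighted by the inverse order of its stabilizer. Now
group the pairs by the conjugacy class of $\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}\label{sec:crit}

We use $\delta$ to choose a Hecke operator whose trace has exactly one term.
That term is essentially the class number of $F(\sqrt{-\delta})$, which is odd.
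If the power of $U$ is lowered by an even amount, no terms are left. A sequence
of traces that vanishes many times and is then odd cannot come from a small
number of eigenvalues modulo $2$.

Let $\fc$, $\fd$, $\delta$ be as in the theorem and put
\[
a=\frac{1+\delta}{4}.
\]
By (a) and (c) the ideal $a\fc^2$ is integral, and
\[
a\fc^2=\fp^m\fa, \qquad \fp \nmid \fa, \qquad m \ge 4d .
\]
Write $t_j=\Tr(U^jT_\fa \mid S) \in \Z$.

\begin{lem}\label{lem:one}
Let $j=m-2k$ with $k \ge 0$ and $j \ge 1$. Suppose that $\gamma\in G(F)$ has
$Z_\gamma \neq \emptyset$. Then $k=0$, and $\gamma$ is represented by a root of
$X^2-X+a$ in $B$.
\end{lem}
\begin{proof}
Represent $\gamma$ by an element of $B^\times$. Elements of $\Delta_j$ have
non-zero trace, so we may scale this element to have $\trd(\gamma)=1$. Put
$a'=\nrd(\gamma)$. As $B$ is totally definite, $\sigma(a') \ge 1/4$ for all
$\sigma$.

Let $z \in Z_\gamma$. For each finite prime $\fq$ there is some
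$c_\fq \in F_\fq^\times$ such that $c_\fq z_\fq^{-1}\gamma z_\fq$ is an
integral matrix whose determinant has valuation $\ord_\fq(\fp^j\fa)$. The trace
of this matrix is $c_\fq$, so $c_\fq$ is integral. The $c_\fq$ therefore define
an integral ideal $\fc'$ with $a'\fc'^2=\fp^j\fa$.

It follows that $a/a'$ is a totally positive generator of
$(\fp^k\fc'\fc^{-1})^2$. By Corollary~\ref{cor:F}(ii) we have $a/a'=\beta^2$,
where $(\beta)=\fp^k\fc'\fc^{-1}$. In particular $\beta\in\fc^{-1}$. By (b),
\[
\sigma(\beta)^2 \le 4\sigma(a)=1+\sigma(\delta)<6/5 .
\]
Since $\fc$ is isolated, $\beta=\pm1$. Thus $a'=a$ and $\fp^k\fc'=\fc$. As
$\fc$ is prime to $\fp$, we get $k=0$.
\end{proof}

\begin{lem}\label{lem:odd}
The integer $t_m$ is odd.
\end{lem}
\begin{proof}
The polynomial $X^2-X+a$ has discriminant $-\delta$, so it defines the totally
imaginary field $M=F(\sqrt{-\delta})$. This field embeds in $B$, because $B$ is
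split at all finite places. By Skolem--Noether, the roots of the polynomial in
$B$ form one conjugacy class. Let $\gamma$ be a root and identify $M$ with
$F(\gamma)$. By Lemma~\ref{lem:one}, only the class of $\gamma$ contributes to
$t_m$. If $g\gamma g^{-1}=c\gamma$ with $c \in F^\times$, then taking traces
gives $c=1$. Hence $C_\gamma=M^\times/F^\times$.

We determine $Z_\gamma$ one prime at a time. Let $\fq \neq \fp$, and let $c$
generate $\fc\OO_\fq$. The element $c\gamma$ is integral, and the order
$\OO_\fq[c\gamma]$ has discriminant $-c^2\delta$, of valuation
$\ord_\fq(\fd) \le 1$. It is therefore the maximal order $\OO_{M,\fq}$ of
$M_\fq=M\otimes_F F_\fq$. The component of $Z$ at $\fq$ is the set of homothety
classes of lattices in $F_\fq^2$, and the condition defining $Z_\gamma$ is that
the lattice be stable under $c\gamma$. Such lattices are free of rank one over
$\OO_{M,\fq}$. Their classes form a single $M_\fq^\times$-orbit, with
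stabilizer $F_\fq^\times\OO_{M,\fq}^\times$.

At $\fp$ we have $X^2-X+a \equiv X(X-1) \pmod{\fp}$. Thus
$\OO_\fp[\gamma] \cong \OO_\fp \times \OO_\fp$ is the maximal order, and $\fp$
splits in $M$. The component of $Z$ at $\fp$ is the set of homothety classes of
pairs of lattices $\Lambda \supset \Lambda'$ of index $2$. The condition
defining $Z_\gamma$ is that $\gamma$ preserve both lattices and act as the
identity on $\Lambda/\Lambda'$. A stable lattice $\Lambda$ has two stable
sublattices of index $2$, and exactly one of them satisfies the last condition.
So again there is a single $M_\fp^\times$-orbit, with stabilizer
$F_\fp^\times\OO_{M,\fp}^\times$.

Altogether
\[
Z_\gamma \cong \A_{M,f}^\times/\A_{F,f}^\times\widehat{\OO}_M^\times .
\]
Hence $C_\gamma\backslash Z_\gamma$ is in bijection with the cokernel of
$\Cl(F) \to \Cl(M)$, and all points of $Z_\gamma$ have the same stabilizer. By
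Lemma~\ref{lem:trace}, the integer $t_m$ is the order of this cokernel divided
by the order of that stabilizer. In particular $t_m$ divides $\#\Cl(M)$.

The local calculations also show that $M/F$ has relative discriminant $\fd$. So
$\#\Cl(M)$ is odd by Corollary~\ref{cor:F}(iv).
\end{proof}

\begin{prop}\label{prop:many}
The operator $U$ has at least $2d$ distinct non-zero eigenvalues on
$S \otimes \Fbar$.
\end{prop}
\begin{proof}
Let $\alpha_1,\dots,\alpha_r$ be these eigenvalues. Let $w_i$ be the trace of
$T_\fa$ on the generalized eigenspace of $\alpha_i$. As $U$ and $T_\fa$
commute, the image of $t_j$ in $\Fbar$ is $\sum_i w_i\alpha_i^j$ for every
$j \ge 1$. Since $m\ge 4d$, Lemmas~\ref{lem:trace} and~\ref{lem:one} give
\[
\sum_{i=1}^r w_i\alpha_i^m\,(\alpha_i^{-2})^k=0, \qquad 1 \le k \le 2d-1 .
\]
Squaring is injective in characteristic $2$, so the $\alpha_i^{-2}$ are
distinct. If $r \le 2d-1$, the Vandermonde determinant shows that every $w_i$
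is zero. Then $t_m$ is even, contradicting Lemma~\ref{lem:odd}.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:crit}. At most $2^n-2$ elements
of $\Fbar$ have degree less than $n$ over $\F_2$, and each of them equals
$\alpha+\alpha^{-1}$ for at most two values of $\alpha$. As $2d=2^{n+1}$,
Proposition~\ref{prop:many} provides a non-zero eigenvalue $\alpha$ of $U$ such
that $\alpha+\alpha^{-1}$ has degree at least $n$. In particular
$\alpha \neq 1$.

Let $\rhobar$ be given by Lemma~\ref{lem:galois}, and let $L$ be the field that
it cuts out. By Theorem~\ref{thm:local} we have
$\Gal(L/F) \cong \SL_2(\F_{2^f})$ with $\alpha+\alpha^{-1} \in \F_{2^f}$, so
$f \ge n$. The unramified character $\lambda$ factors through the decomposition
group of $L/F$, so the multiplicative order of $\alpha$ divides the residue
degree. This order is odd, and it exceeds $[\F_2(\alpha):\F_2] \ge n$. \qed

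\section{Counting isolated ideals}\label{sec:isolated}

The results of this section are unconditional. From now on $o(1)$ refers to
$n \to \infty$. Since $\log D \sim nd\log 2$, any quantity of the form
$\exp(O(d\log n))$ is $D^{o(1)}$. The fields $F_n$ are Galois over $\Q$ and
$d/\log D \to 0$, so the Brauer--Siegel theorem \cite[Chapter XVI]{Lang} gives
\begin{equation}\label{eqn:BS}
hR=D^{1/2+o(1)},
\end{equation}
where $h$ and $R$ are the class number and regulator of $F$.

\begin{lem}\label{lem:descent}
Let $\fc$ be a non-zero integral ideal that is not isolated. Then there is a
non-zero $\beta' \in \fc^{-1}$ such that $\lvert \N\beta' \rvert \le 2^{-d/2}$
and $\lvert\sigma(\beta')\rvert \le 3$ for all $\sigma$.
\end{lem}
\begin{proof}
Choose $\beta \in \fc^{-1}\setminus\{0,\pm1\}$ with $\sigma(\beta)^2 \le 6/5$
for all $\sigma$. We have $s\lvert 1-s\rvert \le 1/4$ for $0 \le s \le 6/5$,
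and therefore
\[
\lvert \N\beta\rvert^2\cdot\lvert \N(1-\beta)\rvert\cdot\lvert \N(1+\beta)\rvert
\le 4^{-d}.
\]
So one of $\beta$, $1-\beta$, $1+\beta$ has the required properties.
\end{proof}

We count isolated ideals by covering the Arakelov class group, in the way that
one counts reduced divisors \cite{Schoof}. For $x \in F^\times$ write
$\ell(x)=(\log\lvert\sigma(x)\rvert)_\sigma \in \R^d$. Let $I$ be the group of
fractional ideals, and put
\[
\cA=(I \times \R^d)\big/\{((x),\ell(x)) \; : \; x \in F^\times\},
\qquad
\deg(\fb,y)=\log \N\fb-\sum_\sigma y_\sigma .
\]
Give $\cA$ the measure induced by counting measure on $I$ and Lebesgue measure
on $\R^d$. For every real $u$, the subset of $\cA$ where $u \le \deg \le u+1$
has measure $hR$.

\begin{prop}\label{prop:isolated}
Fix $0<\eta<1/2$. For all large $n$ there are a real number $X$ with
$D^{1/2-\eta} \le X \le e\sqrt{D}$, and a set $\cS$ of isolated ideals prime to
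$\fp$, such that
\[
\#\cS \ge D^{1/2-o(1)}, \qquad X \le \N\fc \le eX \quad \text{for all $\fc \in \cS$}.
\]
\end{prop}
\begin{proof}
Put $u=\frac12\log D$, and take a class $(\fb,y)$ in $\cA$ with degree in
$[u,u+1]$. The lattice $\fb^{-1}$ has covolume $\sqrt{D}/\N\fb$. By Minkowski's
theorem it contains some $x \neq 0$ with
$\lvert\sigma(x)\rvert \le e^{-y_\sigma}$ for all $\sigma$. Our class is
therefore represented by a pair $(\fc,z)$ with $\fc$ integral and all
$z_\sigma \le 0$. Comparing degrees gives $\log\N\fc \le u+1$.

If $\fc$ is not isolated, replace $(\fc,z)$ by $(\beta'\fc,z+\ell(\beta'))$,
with $\beta'$ as in Lemma~\ref{lem:descent}. The new ideal is integral, and its
logarithmic norm is smaller by at least $\frac{d}{2}\log2$. So we reach an
isolated ideal after at most $n+2$ steps. At that point $z$ lies in the simplex
\[
\Sigma=\Big\{z \in \R^d \; : \; z_\sigma \le (n+2)\log3 \text{ for all } \sigma,
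\quad \sum_\sigma z_\sigma \ge -u-1\Big\},
\]
whose volume is
\[
\frac{\big((n+2)d\log3+u+1\big)^d}{d!}=D^{o(1)}.
\]
Thus the sets $\{\fc\}\times\Sigma$, with $\fc$ isolated of norm at most
$e\sqrt D$, cover a subset of $\cA$ of measure $hR$. By \eqref{eqn:BS} there
are at least $D^{1/2-o(1)}$ such ideals.

An integral divisor of an isolated ideal is isolated. Moreover an isolated
ideal $\fc$ has $\ord_\fp(\fc)<d$, because $1/2 \notin \fc^{-1}$. Removing the
power of $\fp$ from each ideal therefore loses at most a factor $d$ in the
count.

The number of integral ideals of norm less than $D^{1/2-\eta}$ is at most
\[
D^{(1/2-\eta)(1+\eta)}\zeta_F(1+\eta) \le D^{1/2-\eta/2}\,\zeta(1+\eta)^d
=D^{1/2-\eta/2+o(1)},
\]
so these may be discarded. The remaining norms lie in $O(\log D)$ intervals of
the form $[X,eX]$, and we take the interval containing the most ideals.
\end{proof}

\section{Proof of Theorem~\ref{thm:prime}}\label{sec:prime}

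Conditions (a), (b), (c) hold when $\fd$ is close to a certain translate of
$\fc^2$ in a ray version of $\cA$. We show that this happens for some
$\fc \in \cS$ by a mean square argument, in the manner of Selberg's treatment
of primes in almost all short intervals \cite{Selberg}.

Assume (H). Fix $\kappa$ with $\max(\theta,1/2)<\kappa<3/4$, and then fix
$\eta>0$ so small that
\begin{equation}\label{eqn:eta}
(1-2\eta)(1-\kappa)>1/4 .
\end{equation}
Let $X$ and $\cS$ be as in Proposition~\ref{prop:isolated}, and put
$Y=e^{-2d}X^2$. Then
\begin{equation}\label{eqn:Y}
D^{1-2\eta-o(1)} \le Y \le D .
\end{equation}
All implied constants below are independent of $n$ and of the character $\chi$.

\subsection*{The Arakelov ray class group}
Let $I'$ be the group of fractional ideals prime to $\fp$. Let $P$ be the group
of totally positive $x \in F^\times$ with $\ord_\fp(x-1) \ge \ord_\fp(64)$. Put
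\[
\cC=(I' \times \R^d)\big/\{((x),\ell(x)) \; : \; x \in P\}.
\]
We write this group additively, denote its elements by $[\fb,y]$, and define
its measure and degree as for $\cA$. The natural map $\cC \to \cA$ is
surjective, and its kernel is a quotient of
$\{\pm1\}^d \times (\OO/64)^\times$. So the subgroup $\cC^0$ of degree zero is
compact, and the measure $V$ of the subset where $0 \le \deg \le 1$ satisfies
\begin{equation}\label{eqn:V}
V \le 128^d\,hR \le D^{1/2+o(1)} .
\end{equation}

For $\fc \in \cS$ define
\[
\xi_\fc=\big[\,63\,\fc^2,\ (2+\log63)\cdot(1,\dots,1)\,\big] \in \cC .
\]
Its degree is $2\log\N\fc-2d$, which lies in $[\log Y,\log Y+2]$. Let
$\varepsilon=1/50$ and $Q=[-\varepsilon,\varepsilon]^d$.

\begin{lem}\label{lem:boxes}
The following hold.
\begin{enumerate}
\item[(i)] The map $(\fc,z) \mapsto \xi_\fc+[\OO,z]$ is injective on
$\cS \times 2Q$.
\item[(ii)] Suppose that $[\fd,z]=\xi_\fc+[\OO,z']$, where $\fd\neq\fp$ is
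prime, $\fc \in \cS$, $z \in 2Q$ and $z' \in Q$. Then there is an element
$\delta$ satisfying \textup{(a)}, \textup{(b)}, \textup{(c)}.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $(\fc,z)$ and $(\fc',z')$ have the same image. Then there is some
$x \in P$ with $\fc'^2=x\fc^2$ and $\ell(x)=z'-z$. By
Corollary~\ref{cor:F}(ii) we have $x=\beta^2$ with $\beta \in \fc^{-1}$. Now
$\sigma(\beta)^2 \le e^{4\varepsilon}<6/5$ and $\fc$ is isolated, so $x=1$.
This proves (i).

In (ii) there is some $x \in P$ such that $\delta=63x$ satisfies
\[
\fd=\delta\fc^2, \qquad \log\sigma(\delta)=z_\sigma-z'_\sigma-2 .
\]
The first equation is (a). The second gives
$0<\sigma(\delta) \le e^{3\varepsilon-2}<1/5$, which is (b). Finally
$1+\delta=64+63(x-1)$, which gives (c).
\end{proof}

\subsection*{Character sums over primes}
Let $\chi$ be a unitary character of $\cC$, and define $\tau=\tau(\chi)\in\R^d$
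by $\chi([\OO,z])=e^{i\tau\cdot z}$. Put $\chi(\fb)=\chi([\fb,0])$. For
$x \in P$ we have $\chi((x))=\prod_\sigma\sigma(x)^{-i\tau_\sigma}$, so this is
a unitary Hecke character modulo $64$. Since $\ell(P)$ is dense in $\R^d$, the
character $\chi$ is determined by its values on ideals. In particular, it has
the form $\fb \mapsto \N\fb^{it}$ only when it is trivial on $\cC^0$.

Fix a smooth function $g \ge 0$ that is supported in $[0,1]$ and is not
identically zero. For a prime ideal $\fd$ put
\[
\nu(\fd)=g\big(\log(\N\fd/Y)\big)\log\N\fd,
\qquad\text{and let}\qquad
\Theta(\chi)=\sum_\fd \nu(\fd)\chi(\fd).
\]
For large $n$ we have $\nu(\fp)=0$. The next lemma is the only place where (H)
is used.

\begin{lem}\label{lem:primes}
For large $n$ we have $\Theta(1) \gg Y$. If $\chi$ is non-trivial on $\cC^0$
then
\[
\Theta(\chi) \ll Y^\kappa(\log D)^2\,(1+\lVert\tau\rVert),
\]
where $\lVert\tau\rVert$ is the Euclidean norm.
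\end{lem}
\begin{proof}
Let $\chi$ be either trivial, or non-trivial on $\cC^0$. Let $L(s,\chi)$ be the
$L$-function of the associated primitive character; in the second case it is
entire. Its conductor is at most $64^dD$, and its gamma factors are
$\Gamma_\R(s+e_\sigma\pm i\tau_\sigma)$ with $e_\sigma \in \{0,1\}$. So the
logarithm of its analytic conductor at $s=\kappa+it$ is $O(\mathcal{L})$, where
\[
\mathcal{L}=\log D+d\log(3+\lvert t\rvert+\lVert\tau\rVert).
\]
By \cite[Proposition 5.7]{IK}, the function $L'/L(s,\chi)$ differs by
$O(\mathcal{L})$ from a sum of $O(\mathcal{L})$ terms $\pm1/(s-\rho)$. Here
each $\rho$ is a zero of $L(s,\chi)$, a pole of a gamma factor, or one of $0$,
$1$, and the implied constants are absolute. By (H), all these points stay a
fixed distance from the line $\Re(s)=\kappa$. Hence
$L'/L(s,\chi) \ll \mathcal{L}$ on that line.

Put $\tilde g(s)=\int g(u)e^{su}\,du$, which decays rapidly on vertical lines.
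The integral
\[
-\frac{1}{2\pi i}\int_{\Re(s)=2}\frac{L'}{L}(s,\chi)\,\tilde g(s)\,Y^s\,ds
\]
equals $\Theta(\chi)$ plus a contribution from higher prime powers. There are
at most $d\sqrt{eY}$ prime ideals of norm at most $\sqrt{eY}$, so that
contribution is $O(d\sqrt{Y}\log D)$. Now move the contour to $\Re(s)=\kappa$.
The only pole crossed is at $s=1$, when $\chi$ is trivial, and it contributes
$\tilde g(1)Y$. The remaining integral is
$O\big(Y^\kappa(1+\lVert\tau\rVert)\log D\big)$. In view of \eqref{eqn:Y}, both
assertions follow.
\end{proof}

\subsection*{The mean square argument}
Fix a smooth even function $w_0 : \R \to [0,1]$ that equals $1$ on
$[-\varepsilon,\varepsilon]$ and is supported in
$(-2\varepsilon,2\varepsilon)$. Put $w(z)=\prod_\sigma w_0(z_\sigma)$. By
Lemma~\ref{lem:boxes}(i) the map $z \mapsto [\OO,z]$ is injective on $2Q$, so
we may regard $w$ as a function on $\cC$. Define
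\[
\Psi(\xi)=\sum_\fd \nu(\fd)\,w\big(\xi-[\fd,0]\big),
\]
and let $\Phi$ be the characteristic function of the union of the sets
$\xi_\fc+[\OO,Q]$ for $\fc \in \cS$. By Lemma~\ref{lem:boxes}(i) this union is
disjoint, and
\begin{equation}\label{eqn:Phi}
\lVert \Phi\rVert_2^2=(2\varepsilon)^d\,\#\cS \le \#\cS .
\end{equation}
By Lemma~\ref{lem:boxes}(ii), it is enough to show that
$\langle\Psi,\Phi\rangle \neq 0$ in $L^2(\cC)$.

Let $E$ be the orthogonal projection of $L^2(\cC)$ given by averaging over
cosets of $\cC^0$. Then
\begin{equation}\label{eqn:split}
\langle\Psi,\Phi\rangle=\langle E\Psi,E\Phi\rangle+\langle\Psi-E\Psi,\Phi\rangle .
\end{equation}

We first bound the main term from below. We have
$E\Psi=V^{-1}\Psi_*\circ\deg$, where $\Psi_*$ is the density on $\R$ of the
push-forward of $\Psi(\xi)\,d\xi$ under $\deg$, and similarly for $\Phi$.
Write $\iota$ for the characteristic function of $[-\varepsilon,\varepsilon]$.
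Then
\[
\langle E\Psi,E\Phi\rangle=\frac1V\int_\R\Psi_*(u)\,\Phi_*(u)\,du
=\frac1V\sum_\fd\sum_{\fc \in \cS}\nu(\fd)\,
\big(w_0^{*d}*\iota^{*d}\big)\big(\log\N\fd-\deg\xi_\fc\big).
\]
When $\nu(\fd) \neq 0$, the argument of the convolution lies in $[-2,1]$. Now
$w_0 \ge \iota$, and $(2\varepsilon)^{-2d}\iota^{*2d}$ is the density of a sum
of $2d$ independent uniform variables on $[-\varepsilon,\varepsilon]$. By the
local central limit theorem this density is $\gg d^{-1/2}$ on $[-2,1]$ for
large $d$. Lemma~\ref{lem:primes} and \eqref{eqn:V} therefore give
\begin{equation}\label{eqn:mainterm}
\langle E\Psi,E\Phi\rangle \ge \#\cS\cdot Y\cdot D^{-1/2-o(1)} .
\end{equation}

Next we bound the error term. The Fourier transform of $\Psi-E\Psi$ vanishes at
the characters that are trivial on $\cC^0$. At any other character $\chi$ it
equals $\overline{\Theta(\chi)}\,\widehat w(\chi)$. Apply Plancherel's theorem
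on $\cC$ to $\Psi-E\Psi$, to $w$, and to the partial derivatives of $w$. With
Lemma~\ref{lem:primes} this gives
\begin{align*}
\lVert\Psi-E\Psi\rVert_2^2
&\ll Y^{2\kappa}(\log D)^4\int\big(1+\lVert\tau(\chi)\rVert^2\big)\,
\lvert\widehat w(\chi)\rvert^2\,d\chi\\
&=Y^{2\kappa}(\log D)^4\big(\lVert w\rVert_2^2+\lVert\nabla w\rVert_2^2\big).
\end{align*}
The last factor is $O(d)$, because $w$ and its first partial derivatives are
uniformly bounded and $2Q$ has volume less than $1$. By \eqref{eqn:Phi} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eqn:error}
\lvert\langle\Psi-E\Psi,\Phi\rangle\rvert \le (\#\cS)^{1/2}\,Y^\kappa D^{o(1)} .
\end{equation}

By Proposition~\ref{prop:isolated} and \eqref{eqn:Y}, the ratio of the lower
bound \eqref{eqn:mainterm} to the upper bound \eqref{eqn:error} is
\[
(\#\cS)^{1/2}\,Y^{1-\kappa}D^{-1/2-o(1)} \ge D^{(1-2\eta)(1-\kappa)-1/4-o(1)} .
\]
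This tends to infinity by \eqref{eqn:eta}. So \eqref{eqn:split} is positive for
all large $n$. This proves Theorem~\ref{thm:prime}, and with it
Theorem~\ref{thm:main}. \qed

\end{document}
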